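\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\nd{\noindent}
\def\uH{\underline{H}}
\def\uB{\underline{B}}
\def\uR{\underline{R}}
\def\uY{\underline{Y}}
\def\uM{\underline{M}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cJ{\mathcal{J}}

\begin{document}

\title{Positive bases which are not fully positive\\ for symmetric group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A suitably normalized unitriangular basis of the group algebra $\R[S_n]$ is called positive if left and right multiplication by each $1+s_i$ has a nonnegative matrix. It is called fully positive if, moreover, all its structure constants are nonnegative. The Kazhdan-Lusztig basis and the $p$-canonical bases are fully positive. Pylyavskyy conjectured that every positive basis is fully positive and verified this for $n\leq 8$.

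We disprove the conjecture for all $n\geq14$. For $n\geq19$ we give counterexamples which are bases of $\Z[S_n]$ and in which every basis element of length less than $\lfloor (n+1)/4\rfloor$ acts by nonnegative matrices. We also construct a fully positive basis of $\Z[S_{10}]$ whose expansion in the Kazhdan-Lusztig basis has a negative coefficient.
\end{abstract}

\section{Introduction}

In \cite{KL}, Kazhdan and Lusztig constructed a distinguished basis of the Hecke algebra of a Coxeter group. For the symmetric group, it specializes to the basis
\[
C_w=\sum_{x\leq w}P_{x,w}(1)\,x\qquad (w\in S_n)
\]
of $\R[S_n]$, where $P_{x,w}$ is the Kazhdan-Lusztig polynomial. Its structure constants are nonnegative. The same is true for the $p$-canonical bases, whose elements are nonnegative combinations of the $C_w$ \cite{JW}.

The bar involution and the degree condition which define $C_w$ are not visible in the group algebra, so one may ask how much of the basis is determined by positivity alone. Goertzen and Williamson \cite{GW} proposed to look for a basis of minimal total weight among bases with nonnegative structure constants. In \cite{P}, Pylyavskyy imposed nonnegativity only on left and right multiplication by the elements $b_i=1+s_i$. He calls the resulting bases {\it positive}, and calls them {\it fully positive} if all structure constants are nonnegative (Definition \ref{def-pos}). He proved that every positive basis has the same cells as the Kazhdan-Lusztig basis. By a computer calculation, he showed that $(C_w)$ is the only positive basis for $n\leq7$, and that for $n=8$ the positive bases form a nine-dimensional cube of fully positive bases. He conjectured that every positive basis is fully positive (Conjecture 6.3 of \cite{P}).

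Our first result (Theorem \ref{thm1}) is that this conjecture fails for all $n\geq14$. The simplest counterexample is the following. If $w=s_{i_1}\cdots s_{i_l}$ is a reduced expression of a $321$-avoiding permutation, then $B_w=b_{i_1}\cdots b_{i_l}$ depends only on $w$. For $0\leq t\leq1$, put
\begin{equation}\label{segment}
A_w=
\begin{cases}
(1-t)C_w+tB_w & \text{if $w$ avoids $321$},\\
C_w & \text{otherwise}.
\end{cases}
\end{equation}
This basis is always positive, but for $n\geq 14$ it is fully positive only when $t=0$ or $t=1$. A refinement of the construction shows that the conjecture cannot be repaired by requiring integer coefficients, even if one also requires all basis elements of length at most a fixed bound to act nonnegatively.

The bases (\ref{segment}), like the $p$-canonical bases, lie in the cone spanned by the Kazhdan-Lusztig basis. This property is used in Williamson's upper bound for $p$-canonical bases \cite{Wi}, but it is not an axiom in \cite{P}. If it followed from positivity, the Kazhdan-Lusztig basis would automatically have minimal weight. Our second result (Theorem \ref{thm2}) is that it does not follow even from full positivity and integrality: there is a counterexample in $\Z[S_{10}]$. We do not decide the conjecture for $9\leq n\leq13$, nor the minimality question of \cite{GW} itself.

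All our bases are lifts of the monomial basis of the Temperley-Lieb quotient, and we rely on the description of this quotient by Fan and Green \cite{FG}. That $B_w$ can differ from $C_w$, starting in $S_8$, is due to Billey and Warrington \cite{BW}, and like them we compute with Deodhar's subexpressions \cite{D}. No computer calculation is needed.

In Section 2 we collect the facts on the Kazhdan-Lusztig basis which we use. Section 3 reviews positive bases and introduces the monomial basis. The main theorems and two examples are in Section 4. We prove the first theorem in Section 5, and Section 6 treats the case $n=10$.

\section{Kazhdan-Lusztig basis and fully commutative elements}

\subsection{Notation}

Let $W=S_n$, with simple reflections $s_1,\dots,s_{n-1}$, length function $\ell$ and Bruhat order $\leq$. We write $x=(x_1,\dots,x_n)$ in one-line notation, so that $xs_i$ is obtained by exchanging $x_i$ and $x_{i+1}$. We call $i$ a right descent of $x$ if $xs_i<x$ and a right ascent otherwise. Left descents are defined similarly. For a set $K$ of indices, $W_K$ is the subgroup generated by the $s_i$ with $i\in K$.

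We use the normalization of \cite{So}. The Hecke algebra $\mathcal{H}$ over $\Z[v,v^{-1}]$ has the standard basis $\{H_x\}_{x\in W}$, with $H_{s_i}^2=1+(v^{-1}-v)H_{s_i}$. The Kazhdan-Lusztig element
\[
\uH_w=\sum_{x\leq w}h_{x,w}H_x
\]
is the only bar invariant element of $H_w+\sum_{x\in W}v\Z[v]H_x$. Let $\mu(x,w)$ be the coefficient of $v$ in $h_{x,w}$. It equals $1$ when $w$ covers $x$. We put
\[
\uH_i:=\uH_{s_i}=H_{s_i}+v,\qquad \tau:=v+v^{-1}.
\]
At $v=1$, the elements $\uH_w$, $\uH_i$ and $\tau$ become $C_w$, $b_i=1+s_i$ and $2$. The anti-automorphism $H_x\mapsto H_{x^{-1}}$ sends $\uH_w$ to $\uH_{w^{-1}}$, so every statement below on right multiplication has a left version.

\subsection{Multiplication rules}

By \cite{KL}, we have
\begin{equation}\label{mult}
\uH_w\uH_i=
\begin{cases}
\tau\uH_w & \text{if }ws_i<w,\\[1mm]
\uH_{ws_i}+\sum_{x<w,\ xs_i<x}\mu(x,w)\uH_x & \text{if }ws_i>w,
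\end{cases}
\end{equation}
and
\begin{equation}\label{mu0}
\mu(x,w)=0\quad\text{if}\quad ws_i<w,\ \ xs_i>x\ \text{ and }\ w\neq xs_i.
\end{equation}

\begin{thm}[see \cite{EW}]\label{KLpos}
The polynomials $h_{x,w}$ and the structure constants of the basis $\{\uH_w\}$ have nonnegative coefficients.
\end{thm}

A {\it subexpression} of a word $(i_1,\dots,i_l)$ is a choice, for each letter, to take it or to skip it. We read the word from left to right, starting from the identity, and multiply the current permutation on the right by $s_i$ whenever a letter $i$ is taken. The final permutation is the {\it product} of the subexpression. A taken letter has degree $0$. A skipped letter has degree $1$ if it is a right ascent of the current permutation, and degree $-1$ if it is a right descent. The {\it degree} of the subexpression is the sum of these numbers. Since $H_x\uH_i=H_{xs_i}+v^{\pm1}H_x$, with the sign $+$ for an ascent, one obtains Deodhar's formula \cite{D}:
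\begin{equation}\label{deo}
\uH_{i_1}\cdots\uH_{i_l}=\sum_{\text{subexpressions}}v^{\rm degree}H_{\rm product}.
\end{equation}

\begin{lem}\label{prod}
Let $x\in W_K$ and $x'\in W_{K'}$. Suppose that $K\cap K'=\emptyset$, or that $K\cap K'=\{i\}$, $xs_i>x$ and $s_ix'>x'$. Then $\ell(xx')=\ell(x)+\ell(x')$ and $\uH_x\uH_{x'}=\uH_{xx'}$.
\end{lem}

\nd
{\it Proof.}
Let $y\in W_K$ and $y'\in W_{K'}$. If $y$ has no right descent in $K'$, then it is the shortest element of $yW_{K'}$. Hence the lengths add and $H_yH_{y'}=H_{yy'}$. The same holds if $y'$ has no left descent in $K$. This applies in particular to $(y,y')=(x,x')$.

In the remaining case we have $K\cap K'=\{i\}$, $ys_i<y$ and $s_iy'<y'$, and
\[
H_yH_{y'}=H_{yy'}+(v^{-1}-v)H_{ys_iy'}.
\]
Here $y\neq x$ and $y'\neq x'$, so $h_{y,x}h_{y',x'}\in v^2\Z[v]$. Thus the bar invariant element $\uH_x\uH_{x'}$ lies in $H_{xx'}+\sum_zv\Z[v]H_z$. \qed

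\subsection{Fully commutative elements}

An element of $W$ is {\it fully commutative} if all its reduced words are related by commutations \cite{St}. This is equivalent to avoiding the pattern $321$ \cite{BJS}. Let $W_c$ be the set of these elements. For $w\in W_c$ with reduced word $(i_1,\dots,i_l)$, we put
\[
\uB_w:=\uH_{i_1}\cdots\uH_{i_l}=\sum_{x}m_{x,w}\uH_x,\qquad \uR_w:=\uB_w-\uH_w.
\]
By (\ref{mult}), we have $m_{x,w}\in\Z_{\geq0}[\tau]$ and $m_{w,w}=1$. If $m_{x,w}\neq0$, then $x\leq w$, and every left or right descent of $w$ is also one of $x$. We regard $m_{x,w}$ as a polynomial in $\tau$, so its value at $v=1$ is $m_{x,w}(2)$. The specializations of $\uB_w$ and $\uR_w$ at $v=1$ are denoted by $B_w$ and $R_w$. We also put
\[
\cJ:=\sum_{x\notin W_c}\Z[v,v^{-1}]\uH_x,\qquad
\cJ_+:=\sum_{x\notin W_c}\Z_{\geq0}[\tau]\uH_x,
\]
\[
J:=\sum_{x\notin W_c}\R\, C_x,\qquad
J_+:=\sum_{x\notin W_c}\R_{\geq0}\,C_x.
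\]

\begin{thm}[\cite{FG}]\label{FG}
The submodule $\cJ$ is a two-sided ideal of $\mathcal{H}$, and $\uR_w\in\cJ$ for every $w\in W_c$.
\end{thm}

It follows that $\uR_w\in\cJ_+$, and that $\cJ_+$ is stable under multiplication by each $\uH_i$ on either side. By Theorem \ref{KLpos}, the cone $J_+$ is stable under multiplication by each $C_x$ on either side.

\begin{lem}\label{step}
Let $w\in W_c$ and $ws_i>w$. There exist $z\in W_c$ and $\uY,\uM\in\cJ_+$ such that
\[
\uB_w\uH_i=\uB_z+\uY,\qquad \uH_w\uH_i=\uH_z+\uM.
\]
The coefficients of $\uM$ in the basis $\{\uH_x\}$ are constant.
\end{lem}

\nd
{\it Proof.}
We claim that every product $\uH_{i_1}\cdots\uH_{i_l}$ lies in $\tau^p\uB_z+\cJ_+$ for some $p\geq0$ and $z\in W_c$. Suppose that the word is not a reduced word of an element of $W_c$. By Tits' solution of the word problem, commutations then produce a factor $(j,j)$, or a factor $(j,j',j)$ with $|j-j'|=1$. We have
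\[
\uH_j^2=\tau\uH_j,\qquad \uH_j\uH_{j'}\uH_j=\uH_j+\uH_{s_js_{j'}s_j},
\]
and $s_js_{j'}s_j\notin W_c$. So the claim follows by induction on $l$.

Applying the claim to $\uB_w\uH_i$, we get $\uH_w\uH_i\equiv\tau^p\uH_z$ modulo $\cJ$. By (\ref{mult}), the coefficients of $\uH_w\uH_i$ are nonnegative constants. Hence $p=0$, and both formulas follow. \qed

\vspace{2mm}

For $x\in W$, let $r(x)$ be $n$ minus the length of a longest increasing subsequence of $x$. Deleting one entry from each inversion leaves an increasing subsequence, so $r(x)\leq\ell(x)$. If $\uH_z$ occurs in $\uH_w\uH_i$ or in $\uH_i\uH_w$, then the Robinson-Schensted shape of $w$ dominates that of $z$ (\cite{G}; see also Theorem 3.11 of \cite{P}). Comparing the first rows, we get
\begin{equation}\label{rmono}
r(z)\geq r(w).
\end{equation}

\section{Positive bases}

\subsection{Definition and conjecture}

\begin{defn}[\cite{P}]\label{def-pos}
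A basis $\mathcal{A}=(A_w)_{w\in W}$ of $\R[W]$ is {\it positive} if it satisfies the following conditions.
\begin{enumerate}
\item[(U)] $A_w=w+\sum_{\ell(x)<\ell(w)}a_{x,w}\,x$.
\item[(C)] $a_{s_iw,w}\geq1$ if $s_iw<w$, and $a_{ws_i,w}\geq1$ if $ws_i<w$.
\item[(G)] All products $b_iA_w$ and $A_wb_i$ are nonnegative combinations of $\mathcal{A}$.
\end{enumerate}
It is {\it fully positive} if it also satisfies the next condition.
\begin{enumerate}
\item[(P)] All products $A_xA_y$ are nonnegative combinations of $\mathcal{A}$.
\end{enumerate}
\end{defn}

\begin{conj}[Conjecture 6.3 of \cite{P}]\label{conj}
Every positive basis is fully positive.
\end{conj}

\subsection{Lifts and the monomial basis}

We call a family $(A_w)_{w\in W}$ a {\it lift} if $A_w=C_w$ for $w\notin W_c$, and
\[
A_w\in C_w+\sum_{x\neq w,\ m_{x,w}\neq0}\R\, C_x\qquad\text{for }w\in W_c.
\]
In a lift, an element of $J$ has the same coordinates as in the Kazhdan-Lusztig basis. In particular, the elements of $J_+$ have nonnegative coordinates.

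\begin{lem}\label{lift}
Every lift is a basis satisfying {\rm (U)} and {\rm (C)}. It is positive provided that $A_wb_i$ has nonnegative coordinates whenever $w\in W_c$ and $ws_i>w$, and the same holds on the left.
\end{lem}

\nd
{\it Proof.}
Condition (U) is clear. If $ws_i<w$, then $i$ is a right descent of every $x$ for which $C_x$ occurs in $A_w$. Hence $A_ws_i=A_w$, which gives $a_{ws_i,w}=1$ and $A_wb_i=2A_w$. If $w\notin W_c$, then $A_wb_i\in J_+$. The same arguments apply on the left. \qed

\vspace{2mm}

The {\it monomial basis} $\mathcal{B}$ is the lift with $A_w=B_w$ for all $w\in W_c$.

\begin{prop}\label{monomial}
The monomial basis is fully positive.
\end{prop}

\nd
{\it Proof.}
It is positive by Lemmas \ref{step} and \ref{lift}. Each $B_w$ is a product of elements $b_i$, so it acts nonnegatively on both sides. The remaining products $C_xC_y$, with $x,y\notin W_c$, lie in $J_+$. \qed

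\section{Main theorems}

\subsection{Admissible sequences}

\begin{defn}\label{def-c}
A sequence $\mathbf{c}=(c_0,c_1,c_2,\dots)$ of real numbers is {\it admissible} if
\[
0\leq c_0\leq1,\qquad 0\leq c_{j+1}\leq2c_j\quad(j\geq0).
\]
Let $\psi:\Z[\tau]\to\R$ be the additive map with $\psi(\tau^j)=c_j$. For an integer $L\geq0$, we define a lift $\mathcal{A}^{\mathbf{c},L}=(A_w)$ by
\[
A_w=
\begin{cases}
B_w & \text{if }w\in W_c\text{ and }r(w)\leq L,\\
C_w+\sum_{x\neq w}\psi(m_{x,w})C_x & \text{if }w\in W_c\text{ and }r(w)>L,\\
C_w & \text{if }w\notin W_c.
\end{cases}
\]
\end{defn}

\nd
For $L=0$ and $c_j=2^jt$, this is the basis (\ref{segment}).

\subsection{Main Theorems}

\begin{thm}\label{thm1}
\begin{enumerate}
\item[$(1)$] For every admissible $\mathbf{c}$ and every $L\geq0$, the basis $\mathcal{A}^{\mathbf{c},L}$ is positive.
\item[$(2)$] Let $n\geq14$, $0<t<1$ and $c_j=2^jt$. Then $\mathcal{A}^{\mathbf{c},0}$ is not fully positive.
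\item[$(3)$] Let $n\geq19$, $k=\lfloor(n+1)/4\rfloor$ and $\mathbf{c}=(1,1,2,4,8,\dots)$. Then $\mathcal{A}^{\mathbf{c},k-1}$ is a basis of $\Z[S_n]$ which is not fully positive. In this basis, left and right multiplication by $A_x$ have nonnegative matrices for every $x$ with $\ell(x)<k$.
\end{enumerate}
In particular, Conjecture \ref{conj} is false for every $n\geq14$.
\end{thm}

At $t=0$ and $t=1$, the basis in (2) becomes the Kazhdan-Lusztig basis and the monomial basis. Both are fully positive, so the set of fully positive bases is not convex for $n\geq14$.

\begin{thm}\label{thm2}
Let $n=10$ and
\[
w=(6,7,8,9,10,1,2,3,4,5),\qquad u=(3,2,1,7,6,5,4,10,9,8).
\]
Let $\mathcal{A}$ be obtained from the monomial basis by replacing $B_w$ with
\[
A_w=B_w-3C_u.
\]
Then $\mathcal{A}$ is a fully positive basis of $\Z[S_{10}]$, and the coefficient of $C_u$ in the Kazhdan-Lusztig expansion of $A_w$ is $-1$.
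\end{thm}

\subsection{Examples}

\begin{ex}
Let $n=14$, and let
\[
w=(5,6,7,8,1,2,3,4,9,\dots,14),\qquad w'=(1,\dots,6,11,12,13,14,7,8,9,10).
\]
We will see that $R_w$ and $R_{w'}$ are nonzero, and that the basis (\ref{segment}) satisfies
\[
A_wA_{w'}=A_{ww'}-t(1-t)R_wR_{w'}.
\]
The term $R_wR_{w'}$ has weight $t^2$ in the product $A_wA_{w'}$, but it has weight $t$ in the basis element $A_{ww'}$.
\end{ex}

\begin{ex}
Let $n=19$. Take $w,u\in S_{10}$ as in Theorem \ref{thm2}, and let $w',u'$ be their images under $s_i\mapsto s_{i+9}$. By Proposition \ref{square} and Lemma \ref{prod}, we have $m_{u,w}=\tau$ and $m_{uu',ww'}=\tau^2$. In the basis of Theorem \ref{thm1} (3), the coefficient of $A_{uu'}$ in $A_wA_{w'}$ is therefore $c_1^2-c_2=-1$.
\end{ex}

\section{Proof}

\subsection{Square permutations}

For $2k\leq n$, we put
\[
w_k:=(k+1,\dots,2k,1,\dots,k,2k+1,\dots,n)=\prod_{p=1}^{k}\left(s_{k+p-1}s_{k+p-2}\cdots s_p\right),
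\]
where the factors are written from left to right. This expression is reduced, and $s_i$ occurs in it $k-|k-i|$ times for $1\leq i\leq2k-1$. The element $w_k$ is fully commutative, its only left or right descent is $k$, and $r(w_k)=k$.

\begin{lem}\label{degree}
If $k\geq4$, there exists $x\neq w_k$ such that $m_{x,w_k}$ is nonzero and has degree at least $k-4$ in $\tau$.
\end{lem}

\nd
{\it Proof.}
We choose a subexpression of the word above as follows. Skip all the letters $k\pm2$. Take a letter $k-1$, $k$ or $k+1$ exactly when it is an ascent. Take all the other letters.

The $2k-4$ letters $k\pm2$ are ascents, so each has degree $1$. The reflections $s_{k-1},s_k,s_{k+1}$ generate a copy of $S_4$ and commute with the other reflections which are taken. Hence at most $6$ of the corresponding $3k-2$ letters are taken, and each of the others has degree $-1$. The degree $d$ of the subexpression therefore satisfies
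\[
d\leq(2k-4)-(3k-8)=4-k\leq0.
\]
Its product $y$ is shorter than $w_k$. By (\ref{deo}), the monomial $v^d$ occurs in the coefficient of $H_y$ in $\uB_{w_k}$. This coefficient equals
\[
h_{y,w_k}+\sum_{x\neq w_k}m_{x,w_k}h_{y,x}.
\]
Since $h_{y,w_k}\in v\Z[v]$ and $h_{y,x}\in\Z[v]$, some nonzero $m_{x,w_k}$ in the sum has degree at least $-d$. \qed

\begin{lem}\label{pair}
Let $w,w'\in W_c$ satisfy the assumption of Lemma \ref{prod}. Then $ww'\in W_c$ and $\uB_{ww'}=\uB_w\uB_{w'}$.
\end{lem}

\nd
{\it Proof.}
By the proof of Lemma \ref{step}, the product $\uB_w\uB_{w'}$ does not belong to $\cJ$. Modulo $\cJ$ it equals $\uH_w\uH_{w'}=\uH_{ww'}$, so $ww'\in W_c$. The formula follows because the lengths add. \qed

\subsection{Proof of Theorem \ref{thm1}}

\nd
\underline{Proof of (1)}

\vspace{2mm}

Let $\Psi$ be the additive map given by $\Psi(f\uH_x)=\psi(f)C_x$ for $f\in\Z[\tau]$. It sends $\cJ_+$ into $J_+$. We first note that
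\begin{equation}\label{key}
\Psi(X)b_i-\Psi(X\uH_i)\in J_+\qquad(X\in\cJ_+).
\end{equation}
Indeed, let $X=\tau^j\uH_x$. By (\ref{mult}), the difference is $0$ if $xs_i>x$, and it is $(2c_j-c_{j+1})C_x$ if $xs_i<x$.

By Lemma \ref{lift} and symmetry, it suffices to consider $A_wb_i$ with $w\in W_c$ and $ws_i>w$. Take $z$, $\uY$, $\uM$ as in Lemma \ref{step}, and let $Y,M\in J_+$ be the values of $\uY$, $\uM$ at $v=1$. We show that $A_wb_i-A_z\in J_+$.

Suppose that $r(w)\leq L$. Then $A_wb_i=B_z+Y$. Since $c_j\leq2^j$ for all $j$, we have $B_z-A_z\in J_+$, and we are done.

Suppose that $r(w)>L$. Then $r(z)>L$ by (\ref{rmono}). Subtracting the two formulas of Lemma \ref{step}, we get $\uR_z=\uR_w\uH_i+\uM-\uY$. The coefficients of $\uM$ are constant, so $\Psi(\uM)=c_0M$. Therefore
\begin{eqnarray*}
A_wb_i-A_z&=&M+\Psi(\uR_w)b_i-\Psi(\uR_z)\\
&=&(1-c_0)M+\left(\Psi(\uR_w)b_i-\Psi(\uR_w\uH_i)\right)+\Psi(\uY).
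\end{eqnarray*}
By (\ref{key}), all three terms lie in $J_+$.

\vspace{2mm}

\nd
\underline{Proof of (2)}

\vspace{2mm}

Let $w=w_4$, and let $w'$ be its image under $s_i\mapsto s_{i+6}$. We apply Lemmas \ref{prod} and \ref{pair} with $K=\{1,\dots,7\}$ and $K'=\{7,\dots,13\}$. This is possible because $7$ is not a descent of $w$ or of $w'$. We obtain $ww'\in W_c$, $C_{ww'}=C_wC_{w'}$ and
\[
R_{ww'}=C_wR_{w'}+R_wC_{w'}+R_wR_{w'}.
\]
Hence
\begin{eqnarray*}
A_wA_{w'}-A_{ww'}&=&(C_w+tR_w)(C_{w'}+tR_{w'})-C_{ww'}-tR_{ww'}\\
&=&-t(1-t)R_wR_{w'}\ \in\ J.
\end{eqnarray*}
Let $\epsilon:\R[W]\to\R$ be the augmentation. By Theorem \ref{KLpos}, we have $\epsilon(C_x)>0$ for all $x$. By Lemma \ref{degree}, $R_w$ and $R_{w'}$ are nonzero elements of $J_+$. Thus $\epsilon(R_wR_{w'})>0$, and some $C_x$ with $x\notin W_c$ has a positive coefficient in $R_wR_{w'}$. The coefficient of $A_x=C_x$ in $A_wA_{w'}$ is then negative.

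\vspace{2mm}

\nd
\underline{Proof of (3)}

\vspace{2mm}

The $c_j$ are integers, so the basis is a basis of $\Z[S_n]$ by (U). Let $\ell(x)<k$. If $x\in W_c$, then $r(x)\leq k-1$. Hence $A_x=B_x$ is a product of elements $b_i$, and it acts nonnegatively by (1). If $x\notin W_c$, then $A_xA_y$ and $A_yA_x$ lie in $J_+$, because every $A_y$ is a nonnegative combination of Kazhdan-Lusztig elements.

It remains to find a negative structure constant. Let $w=w_k$. For $x\in S_{2k}$, write $x'$ for its image under $s_i\mapsto s_{i+2k-1}$. This is defined because $4k-2\leq n-1$. The sets $\{1,\dots,2k-1\}$ and $\{2k,\dots,4k-2\}$ are disjoint, so the map $(x,y)\mapsto xy'$ is injective on $S_{2k}\times S_{2k}$. By Lemmas \ref{prod} and \ref{pair}, we have $ww'\in W_c$ and
\[
\uB_{ww'}=\sum_{x,y\in S_{2k}}m_{x,w}m_{y,w}\uH_{xy'}.
\]
We also have $r(w)=r(w')=k$, and $r(ww')\geq k$ by (\ref{rmono}). Since $\psi(1)=1$, it follows that
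\begin{equation}\label{defect}
A_wA_{w'}-A_{ww'}=\sum_{x,y\in S_{2k}}\bigl(\psi(m_{x,w})\psi(m_{y,w})-\psi(m_{x,w}m_{y,w})\bigr)C_{xy'},
\end{equation}
and this element lies in $J$.

As $k\geq5$, Lemma \ref{degree} gives an $x$ for which $f=m_{x,w}$ is not constant. The number $c_ic_j-c_{i+j}$ is $0$ if $ij=0$, and is $-2^{i+j-2}$ otherwise. So the coefficient of $C_{xx'}$ in (\ref{defect}) is
\[
\psi(f)^2-\psi(f^2)=-\frac14\bigl(f(2)-f(0)\bigr)^2<0.
\]
Since (\ref{defect}) lies in $J$, we have $xx'\notin W_c$, and this number is the coefficient of $A_{xx'}$ in $A_wA_{w'}$. \qed

\section{The case $n=10$}

In this section, $w=w_5$ and $u$ are as in Theorem \ref{thm2}. The element $u$ is the longest element of the subgroup generated by the $s_i$ with $i\neq3,7$. Both $w$ and $u$ are fixed by inversion and by the automorphism $s_i\mapsto s_{10-i}$.

\subsection{The coefficients above $u$}

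Values of $\mu$ larger than $1$ were found in $S_{10}$ by McLarnan and Warrington \cite{MW}, and the value $5$ is known to occur there \cite{Wa}. We need the following more detailed statement.

\begin{prop}\label{square}
\begin{enumerate}
\item[$(1)$] We have $m_{u,w}=\tau$ and $m_{us_3,w}=m_{us_7,w}=1$. Moreover, $m_{x,w}\in\{0,1\}$ for all $x>u$.
\item[$(2)$] We have $\mu(u,w)=5$.
\end{enumerate}
\end{prop}

\nd
{\it Proof.}
Let $p_x$ be the coefficient of $H_x$ in $\uB_w$. Note that $p_x=p_{x^{-1}}$. We compute $p_x$ for $x\geq u$ by (\ref{deo}), using the reduced word
\[
(5,4,6,5)\ \beta\ (2,8)\ \beta\ (1,2,9,8)\ \beta,\qquad \beta=(3,4,7,6,5),
\]
of $w$. We call $(5,4,6,5)$ the {\it head}, the three copies of $\beta$ the {\it blocks}, and the entries $(x_4,x_5,x_6,x_7)$ of the current permutation its {\it middle}.

\vspace{2mm}

\nd
\underline{Step 1. The degree of a block}

\vspace{2mm}

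Since $u\geq s_2s_1s_2$ and $u\geq s_8s_9s_8$, a subexpression with product $\geq u$ takes all six letters in $(2,8)$ and $(1,2,9,8)$. From now on we consider only subexpressions which take these six letters. At the start of the $q$-th block we then have $x_3=4-q$ and $x_8=7+q$, and the entries of the middle lie between these two numbers. So the letters $3$ and $7$ are always ascents.

The pair of letters $(3,4)$ in a block has the following degree.
\begin{itemize}
\item If both letters are taken, the degree is $0$.
\item If exactly one letter is taken, the degree is $1$.
\item If both letters are skipped, the degree is $0$ when $x_4>x_5$, and $2$ otherwise.
\end{itemize}
The same holds for the pair $(7,6)$, with the condition $x_6>x_7$. If both letters of either pair are taken, then the last letter $5$ of the block is an ascent. Hence a block has degree at least $-1$. Equality holds exactly when the middle is decreasing and all five letters are skipped. We call such a block {\it idle}.

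We need two further observations.
\begin{enumerate}
\item[(a)] The first among the head and the blocks which contains a skipped letter has degree at least $1$.

In the head, the first three letters are ascents, and the last one is a descent only if both $4$ and $6$ are skipped. This proves (a) for the head. If all letters before a block are taken, then $x_4<x_5$ and $x_6<x_7$ at its start. A pair containing a skipped letter then has positive degree, and the last letter can be a descent only if both pairs contain a skipped letter. This proves (a) for a block.
\item[(b)] If the middle is decreasing at the end of a block, then the letters $3$ and $7$ of this block are skipped.

Indeed, an entry brought in by the letter $3$ is the smallest entry of the middle, and it cannot reach position $7$ within the block. The argument for the letter $7$ is symmetric.
\end{enumerate}

\nd
\underline{Step 2. Subexpressions of degree at most $0$}

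\vspace{2mm}

Consider a subexpression of degree at most $0$ which skips some letter. By (a), it has an idle block. The first block cannot be idle, because the head creates at most four inversions.

\vspace{2mm}

\nd
\underline{Case 1. The second block is idle}

\vspace{2mm}

By (b), the first block skips $3$ and $7$. The other letters of the head and the first block are $(5,4,6,5,4,6,5)$. They must reverse the middle, so exactly six of them are taken. The first six form a reduced word. Hence the head and the first block together have degree $1$ if the last letter is the skipped one, and degree $3$ otherwise. The second possibility is excluded, since the other two blocks have total degree at least $-2$.

Thus the subexpression is determined up to the start of the third block. At that point it has degree $0$ and product $u$. If the third block is idle, we get the product $u$ with degree $-1$. By Step 1, there are exactly eight choices of the third block with degree $0$. Their products are
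\[
us_5,\quad us_3s_4s_5,\quad us_7s_6s_5,\quad us_3s_4s_7s_6s_5
\]
if the last letter is taken, and
\[
us_3,\quad us_4,\quad us_6,\quad us_7
\]
if it is skipped. Those which are greater than $u$ form the set
\[
\Omega:=\{us_3,\ us_7,\ us_3s_4s_5,\ us_7s_6s_5,\ us_3s_4s_7s_6s_5\}.
\]

\nd
\underline{Case 2. Only the third block is idle}

\vspace{2mm}

By (a), the degree is $0$. By (b), the last two blocks skip $3$ and $7$. So the product $x$ satisfies
\begin{equation}\label{case2}
x_2=2,\quad x_3=1,\quad x_8=10,\quad x_9=9.
\end{equation}

\vspace{2mm}

No element of $\Omega$ satisfies (\ref{case2}). If both $x$ and $x^{-1}$ satisfy (\ref{case2}), then $x_1=3$ and $x_{10}=8$, so $x\leq u$. Therefore, for $x>u$ with $x\neq w$, at least one of $x$ and $x^{-1}$ receives contributions of degree at most $0$ only from Case 1. Using $p_x=p_{x^{-1}}$, we obtain for such $x$
\begin{equation}\label{px}
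p_x\equiv
\begin{cases}
1 & \text{if }x\in\Omega\cup\Omega^{-1},\\
0 & \text{otherwise}
\end{cases}
\qquad \text{modulo } v\Z[v].
\end{equation}

\nd
\underline{Step 3. The polynomial $p_u$}

\vspace{2mm}

The first letter $3$ which is taken moves an entry greater than $3$ into the first three positions, and this entry never leaves them. The letter $7$ behaves symmetrically. So a subexpression with product $u$ skips all six letters $3$ and $7$.

Put $P=\uH_4\uH_6$ and $Q=\uH_5$, and let $Z$ be the Kazhdan-Lusztig element of the longest element of $W_{\{4,5,6\}}$. Then $p_u=v^6g$, where $g$ is the coefficient of $Z$ in $QP(QP)^3Q$. With $U=\uH_6\uH_{s_4s_5s_4}\uH_6$, the rule (\ref{mult}) in $S_4$ gives
\[
PQP=U+\tau P,\qquad UQP=\tau^2Z+2\tau U,\qquad ZQP=\tau^3Z.
\]
Hence
\[
P(QP)^3=\tau^3P+7\tau^2U+(\tau^5+3\tau^3)Z.
\]
The coefficients of $Z$ in $QPQ$, $QUQ$ and $QZQ$ are $0$, $\tau$ and $\tau^2$. Thus $g=\tau^7+3\tau^5+7\tau^3$, and
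\begin{equation}\label{pu}
p_u\equiv v^{-1}+10v\qquad\text{modulo } v^2\Z[v].
\end{equation}

\nd
\underline{Step 4. Conclusion}

\vspace{2mm}

We have $p_x=m_{x,w}+\sum_{y>x}m_{y,w}h_{x,y}$, and a polynomial in $\tau$ is determined by its class modulo $v\Z[v]$. By descending induction, (\ref{px}) shows that for $x>u$ the polynomial $m_{x,w}$ is $1$ if $x\in\Omega\cup\Omega^{-1}\cup\{w\}$, and is $0$ otherwise. Then (\ref{pu}) gives $m_{u,w}=\tau$. This proves (1).

Comparing the coefficients of $v$ in $p_u$, we get
\[
10=1+\mu(u,w)+\sum_{x\in\Omega\cup\Omega^{-1}}\mu(u,x).
\]
The four distinct elements $us_3$, $us_7$, $s_3u$, $s_7u$ cover $u$, and each contributes $1$ to the sum. Each of the other three elements of $\Omega$ has $3$ or $7$ as a right descent. By (\ref{mu0}) it contributes $0$, and so does its inverse. Hence $\mu(u,w)=5$. \qed

\subsection{Proof of Theorem \ref{thm2}}

We write $X\succeq X'$ if $X-X'$ is a nonnegative combination of the monomial basis $\mathcal{B}$. By Proposition \ref{monomial}, this relation is preserved under multiplication on either side by any element $\succeq0$.

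\begin{lem}\label{slack}
We have
\[
B_wb_1\succeq7C_u,\qquad B_wb_2\succeq7C_u,\qquad B_wb_3\succeq4C_{us_3},
\]
\[
B_wb_4\succeq B_{ws_5}+9C_u+2C_{us_7}.
\]
\end{lem}

\nd
{\it Proof.}
Put
\[
\rho_1=s_5,\quad \rho_2=s_4s_6,\quad \rho_3=s_3s_5s_7,\quad \rho_4=s_2s_4s_6s_8,\quad \rho_5=s_1s_3s_5s_7s_9,
\]
and $y=\rho_1\rho_2\rho_3\rho_4\rho_5$. Then $w=y\rho_4\rho_3\rho_2\rho_1$ is a reduced expression. For $1\leq i\leq4$, we apply the congruence $b_jb_{j+1}b_j\equiv b_j$ modulo $J$ to $B_wb_i$, successively for $j=i,i+2,\dots,8-i$. By Lemma \ref{step}, this gives $B_wb_i=B_{z_i}+Y_i$ with $Y_i\in J_+$ and
\[
z_1=y\rho_2\rho_1,\qquad z_2=y\rho_4\rho_1,\qquad z_3=y\rho_4\rho_3,\qquad z_4=ws_5.
\]
Write $[C_x]X$ for the coefficient of $C_x$ in the Kazhdan-Lusztig expansion of $X$. Then
\begin{equation}\label{Yi}
[C_x]Y_i=[C_x](B_wb_i)-m_{x,z_i}(2).
\end{equation}

We first bound $[C_x](B_wb_i)$ from below. By Proposition \ref{square}, the element $B_w$ is the sum of $C_w+2C_u+C_{us_3}+C_{us_7}$ and an element of $J_+$, and $\mu(u,w)=5$. Hence (\ref{mult}) gives
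\[
[C_u](B_wb_i)\geq5+4\quad(i=1,2),\qquad [C_{us_3}](B_wb_3)\geq2+2,
\]
\[
[C_u](B_wb_4)\geq5+4+1,\qquad [C_{us_7}](B_wb_4)\geq2.
\]

Next we bound $m_{x,z_i}$ from above for $x\geq u$. Each $z_i$ is a prefix of $w$, that is, $\uB_w=\uB_{z_i}\uH_{j_1}\cdots\uH_{j_l}$ for some word $(j_1,\dots,j_l)$. We may take the word $(6,4,5)$ for $z_3$, and the word $(5)$ for $z_4$. Multiply $\uH_x$ successively by $\uH_{j_1},\dots,\uH_{j_l}$, keeping only the first term of (\ref{mult}) each time. We obtain $x'\geq x$ and $d\geq0$ such that
\[
m_{x',w}-\tau^dm_{x,z_i}\in\Z_{\geq0}[\tau].
\]
Here $d\geq1$ if $j_1$ is a right descent of $x$. By Proposition \ref{square} (1), it follows that
\[
m_{u,z_i}(2)\leq2\quad(i=1,2),\qquad m_{us_3,z_3}=0,\qquad m_{u,z_4}(2)\leq1,\qquad m_{us_7,z_4}=0.
\]
Substituting these bounds in (\ref{Yi}) proves the lemma. \qed

\vspace{3mm}

\nd
{\it Proof of Theorem \ref{thm2}.}
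Since $m_{u,w}=\tau$, the family $\mathcal{A}$ is a lift, and $[C_u]A_w=2-3=-1$. It is a basis of $\Z[S_{10}]$ by (U). Since $B_w=A_w+3A_u$, every element $\succeq0$ has nonnegative coordinates in $\mathcal{A}$.

We first check (G). If $x\neq w$, then $A_xb_i\succeq0$ and $b_iA_x\succeq0$. We also have $A_wb_5=b_5A_w=2A_w$. Moreover, $C_ub_i=2C_u$ for $i=1,2,4$, and $C_ub_3=C_{us_3}$ by Lemma \ref{prod}. Lemma \ref{slack} and the two symmetries of the pair $(u,w)$ therefore give
\begin{equation}\label{Aw}
A_wb_i\succeq0,\qquad b_iA_w\succeq0\qquad(i\neq5).
\end{equation}
Thus $\mathcal{A}$ is positive.

It remains to check (P). If $x,y\neq w$, then $A_xA_y\succeq0$. By symmetry, we only need to consider $A_xA_w$.

\vspace{2mm}

\nd
\underline{Case 1. $x\in W_c$ and $x\neq w$}

\vspace{2mm}

The element $A_x=B_x$ is a product of elements $b_i$, so (G) applies.

\vspace{2mm}

\nd
\underline{Case 2. $x\notin W_c$}

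\vspace{2mm}

A permutation containing the pattern $321$ has at least two right descents. Choose a right descent $i\neq5$ of $x$. Then $A_xA_w=\frac12C_x(b_iA_w)\succeq0$ by (\ref{Aw}).

\vspace{2mm}

\nd
\underline{Case 3. $x=w$}

\vspace{2mm}

We have $B_{ws_5}b_6=2B_{ws_5}$ and $C_{us_7}b_6\succeq C_u$. Lemma \ref{slack} then gives, in turn,
\begin{eqnarray*}
B_wb_4b_6&\succeq&2B_{ws_5}+20C_u,\\
B_wb_4b_6b_5&\succeq&2B_w+40C_u,\\
B_wb_4b_6b_5b_3&\succeq&48C_{us_3}.
\end{eqnarray*}
Since $B_wb_5=2B_w$ and $C_ub_5b_4b_6b_5b_3=16C_{us_3}$, we obtain
\[
(B_w-6C_u)\,b_5b_4b_6b_5b_3\succeq0.
\]
The element $w$ has a reduced word beginning with $(5,4,6,5,3)$. Hence $(B_w-6C_u)B_w\succeq0$, and by symmetry $B_w(B_w-6C_u)\succeq0$. Therefore
\[
A_w^2=\frac12(B_w-6C_u)B_w+\frac12B_w(B_w-6C_u)+9C_u^2\succeq0.
\]
This proves (P). \qed

\end{document}
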